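# Polynomial and exponential relaxation to quantum many-body scars in a Markovian bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum many-body scars (QMBS) escape thermalization, and simulations of short chains indicate that quasi-local dissipation can make them steady states. Such simulations cannot tell whether a large interacting system reaches the scars in an accessible time. In this Letter we prove bounds on this time for the Dicke tower of scars. Every singlet-to-triplet jump operator makes the tower the global attractor, for every Hamiltonian that preserves it. Nevertheless, the phase-locking jump operator proposed for this purpose needs an exponentially long time for some finite-range scar Hamiltonians. We exhibit one for which a polarized two-site jump operator of the same strength needs only time $O(L^3)$. Polarized jumps relax the standard toy model in polynomial time above a size-independent dissipation strength, and the $J_1$–$J_2$ model with Dzyaloshinskii–Moriya interaction at every strength. With strong dissipation and unpolarized initial states, the time is $O(L^2\log L)$ in any dimension, which is optimal up to the logarithm.

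*Introduction.* Most eigenstates of a nonintegrable quantum system are expected to look thermal [1]. QMBS are rare exceptions, first recognized through revivals in Rydberg arrays [2]. Exact examples can be built from local projectors [3]. The simplest is the tower of Dicke states, which occurs in the toy model of Ref. [4] and in the $J_1$–$J_2$ chain with Dzyaloshinskii–Moriya interaction (DMI) [5].

An engineered bath can stabilize such states. Wang et al. [6] embedded scar towers in decoherence-free subspaces. Jiang et al. [7] proposed the phase-locking jump operators of Ref. [8] as a model-independent choice, and found numerically that the steady states of both models above are scars, for $L=10$ and $L=12$. Schmolke et al. [9] gave a general criterion for a scar subspace to be attractive.

The size dependence of the relaxation time is understood mainly when the scar Hamiltonian is absent, because pair correlations then obey closed equations [10,11]. For the measurement-feedback version, Dörstel et al. [11] solved these equations on a chain. They also proved that, within their class of protocols, the relaxation time is at least linear in the number of spins in every dimension. Related protocols are studied in Ref. [12]. Interactions that break spin-rotation symmetry generally destroy this closure. Work on absorbing-state transitions [13] suggests that they can change the scaling completely.

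In this Letter we prove upper and lower bounds with these interactions present. To our knowledge, neither a polynomial upper bound nor an exponential lower bound was known in this setting. All proofs are in the Supplementary Material.

*Dissipative model.* Consider $N=L^d$ spins $1/2$ on a periodic hypercubic lattice, with total spin $\mathbf S$. Let $P_b$ project the bond $b$ onto the singlet $|\mathsf s\rangle$, and put $\mathcal P=\sum_bP_b$. The tower is the kernel of $\mathcal P$, that is, the multiplet $S=N/2$ of symmetric states. Its projector is $\Pi$.

Fix a normalized triplet state $|\chi\rangle$. In the Heisenberg picture the Lindblad generator is

$$
\mathcal L^\dagger X=i[H,X]+\Gamma\sum_bD_bX,\qquad D_bX=O_b^\dagger XO_b-\tfrac12\{P_b,X\},\qquad O_b=|\chi\rangle\langle\mathsf s|_b .\tag{1}
$$

These jumps belong to the general family of Ref. [6]. The decisive parameter is their *polarization*

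$$
m=|\langle\chi|\mathbf s_1+\mathbf s_2|\chi\rangle|\in[0,1].
$$

The operator $(\sigma_j^++\sigma_{j+1}^+)(\sigma_j^--\sigma_{j+1}^-)$ of Ref. [7] corresponds to $|\chi\rangle\propto|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ and $\Gamma=8\gamma$. It has $m=0$.

We always assume $[H,\Pi]=0$. The scar weight $w(t)=\operatorname{Tr}\Pi\rho(t)$ is then nondecreasing, because $\mathcal L^\dagger\Pi=\Gamma\sum_bO_b^\dagger\Pi O_b\ge0$. Inside the tower the evolution is unitary.

**Theorem 1.** *For every time-independent $H$ commuting with $\Pi$, every triplet $\chi$ and every $\Gamma>0$, all initial states satisfy $w(t)\to1$. The nondecaying modes of $\mathcal L$ span exactly the operators on the tower.*

This establishes the observations of Ref. [7] on exact scars for all sizes and couplings. It gives no rate, and the rate can differ exponentially between choices of $\chi$.

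*Dissipative toy model.* Let $m>0$, and call the polarization axis $z$. Write

$$
H=H_0+\sum_Xh_X,\qquad h_X=Q_Xh_XQ_X,\qquad \sum_X\|h_X\|Q_X\le J\,\mathcal P.\tag{2}
$$

Here $H_0$ commutes with $\Pi$ and $S^z$ and is otherwise arbitrary. Each $h_X$ is Hermitian, acts on at most $r$ spins and may depend on time. Each $Q_X$ is a projector commuting with $\mathbf S$.

Every bounded finite-range interaction whose terms annihilate the tower has this form, with $J$ independent of $N$: take $X$ connected and let $Q_X$ project off its symmetric states.

We call a state *unpolarized* if $\langle e^{\mathbf v\cdot\mathbf S}\rangle\le e^{N|\mathbf v|^2/8}$ for all real $\mathbf v$. By Hoeffding's lemma, this includes every product state with $\langle\mathbf S\rangle=0$, such as the Néel and infinite-temperature states.

**Theorem 2.** *(a) If $\Gamma m>rJ$, every initial state satisfies*

$$
1-w(t)\le2^{-\lfloor t/t_*\rfloor},\qquad t_*=\frac{2dNL^2}{\Gamma m-rJ}.\tag{3}
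$$

*(b) Suppose also that $[H_0,\mathbf S^2]=0$ and $\Gamma m\ge1200\,rJ$. Put $t_0=dL^2/(\Gamma m)$. Every unpolarized initial state satisfies, for $t\ge t_0$,*

$$
1-w(t)\le2Ne^{-t/(400t_0)}+Ce^{-cN},\qquad \langle S^z\rangle_t\ge\frac N{200}-C,\tag{4}
$$

*where $c,C>0$ depend only on $m$, $r$ and $d$.*

For the toy model

$$
H_{\rm toy}=\Omega S^x+\sum_jV_{j-1,j+2}P_{j,j+1},
$$

polarize $\chi$ along the field. Then $r=4$ and $J=\max_j\|V_{j-1,j+2}\|$. The $J_1$–$J_2$ model with DMI conserves $S^z$, so we may take $H_0=H$ and $J=0$. It relaxes in time $O(L^3/\Gamma m)$ for all couplings and all $\Gamma>0$.

The scale $L^2$ in Eq. (4) cannot be improved, even for $H=0$ (Sec. S2). For $d\ge3$, the time $L^2\log L$ lies below the order-$N$ limit of Ref. [11]. Polarized jumps are outside the class considered there, as is visible in the identity

$$
\sum_bD_b\mathbf S^2=2(1+mS^z)\,\mathcal P.\tag{5}
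$$

Once a magnetization has built up, each jump increases $\mathbf S^2$ by order $N$ on average, rather than by order one.

*Dissipative block model.* We next show that attraction can be exponentially slow. Divide a ring of $L=4\nu\ell$ spins, $\nu\ge2$, into blocks of $\ell$ spins, and call the bonds between blocks *links*. Let $p_i$ and $R_i$ project block $i$ onto spin $\ell/2$ and spin $\ell/2-1$, respectively. Take

$$
H=\sum_ih_i+J'\sum_{\text{links }b}P_b,\qquad h_ip_i=\Omega S_i^zp_i,\qquad \Omega\ne0,\quad |J'|\le\Gamma/2.\tag{6}
$$

Here $h_i$ acts on block $i$, and $h_{i+2}$ is a translate of $h_i$. We call the eigenstates $|a\rangle$ of $h_i$ orthogonal to its symmetric states *thermal*, and make two assumptions.

1. Every eigenvalue of $h_i+h_{i+1}$ that involves a thermal level is nondegenerate.
2. Every thermal state has $\langle a|R_i|a\rangle\le\epsilon$, and $|\langle a|\boldsymbol\sigma|a\rangle|\le1-\mu$ at both end spins of the block.

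The second is a weak form of eigenstate thermalization. Both concern a fixed number of spins, and Sec. S4 constructs Hamiltonians that satisfy them.

**Theorem 3.** *For every $m<1$ there are $\ell_0,c_0>0$ with the following property. If $\ell\ge\ell_0$ and $\ell\epsilon\le c_0\mu$, there is $\Gamma_0>0$, independent of $L$, such that for $0<\Gamma<\Gamma_0$ the infinite-temperature initial state satisfies*

$$
1-w(t)\ge\exp\!\left[-4(\Gamma t+2)\,2^{-L/(2\ell)}\right].\tag{7}
$$

*In particular, the Liouvillian gap is at most $4\Gamma\,2^{-L/(2\ell)}$.*

The mechanism is contagion. A thermal block triggers jumps on its links, and these knock its neighbors out of their symmetric states much faster than the block itself recovers.

The Hamiltonian (6) is also of the form (2). For $0<m<1$ with polarization along $z$, Theorems 2 and 3 therefore prove that one model has both regimes: exponential relaxation at weak dissipation and polynomial relaxation at strong dissipation. The two behaviors can also be separated at fixed $H$ and $\Gamma$.

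**Theorem 4.** *For every sufficiently large $\ell$ there are block Hamiltonians $h_i$ and $\Gamma_0>0$ such that the following hold for the model (6), for all $0<\Gamma<\Gamma_0$ and all $L=4\nu\ell$.*

*(a) The phase-locking jump operator of Ref. [7] obeys Eq. (7).*

*(b) The jump operator $|{\uparrow\uparrow}\rangle\langle\mathsf s|$ gives $1-w(t)\le2^{-\lfloor\Gamma t/(CL^3)\rfloor}$ for every initial state, with $C$ independent of $L$ and $\Gamma$.*

*Experimental realization.* The fully polarized jump is the conditional spin flip

$$
O_b=(n_i^\uparrow\sigma_j^+-\sigma_i^+n_j^\uparrow)/\sqrt2,\qquad n^\uparrow=|{\uparrow}\rangle\langle{\uparrow}|.
$$

It acts on two sites and can be generated by the ancilla-reset scheme of Ref. [6].

Revivals can also be produced without preparing a special state. In the toy model, polarize $\chi$ perpendicular to the field and rotate it about the field at frequency $\Omega$. In the rotating frame $H_0=0$, while $J$ is unchanged. By Theorem 2(b), at strong dissipation the infinite-temperature state enters the tower in time $O(L^2\log L)$. It then precesses forever with an amplitude proportional to $N$.

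*Summary and outlook.* Singlet-to-triplet dissipation always attracts a system to its Dicke tower, but it may take exponentially long. Polarizing the jump gives polynomial guarantees for both exact-scar models of Ref. [7], and a proven exponential speedup for a block model.

We have not optimized the constants, and the blocks in Theorem 4 are large. Polarized jumps do not conserve $S^z$, so they prepare the tower rather than one prescribed scar. Our results do not cover the approximate scars of the PXP model. Whether the four-spin toy model itself is exponentially slow at $m=0$ remains open.

## Supplementary Material

### S1. The tower as the global attractor

We prove Theorem 1 by the invariant-subspace approach of Refs. [8,14]. The operators $e^{t\mathcal L^\dagger}(1-\Pi)$ decrease to a limit $A$ with $0\le A\le1-\Pi$ and $\mathcal L^\dagger A=0$.

Suppose $A\ne0$, and let $\mathcal V$ be its top eigenspace, which is orthogonal to the tower. For $\psi\in\mathcal V$,

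$$
0=\langle\psi|\mathcal L^\dagger A|\psi\rangle=\Gamma\sum_b\langle O_b\psi|(A-\|A\|)|O_b\psi\rangle .
$$

Hence $O_b\mathcal V\subset\mathcal V$ for every $b$.

Choose $\psi\in\mathcal V$ with a nonzero component $\psi_S$ of the largest possible total spin $S$. Since $S<N/2$, some bond has $P_b\psi_S=|\mathsf s\rangle\otimes\phi\ne0$, where $\phi$ has spin $S$.

Represent each multiplet by homogeneous polynomials in two variables. Projection onto the highest spin is then multiplication of polynomials, so $O_b\psi_S=\chi\otimes\phi$ has a nonzero component of spin $S+1$. The lower components of $\psi$ cannot cancel it, since $O_b$ changes the spin by at most one. This contradicts the choice of $S$. Thus $A=0$ and $w(t)\to1$.

It follows that every nondecaying mode is supported on the tower, where the evolution is unitary. ∎

### S2. Polynomial relaxation under polarized dissipation

As in Ref. [11], we measure the distance from the tower by

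$$
K=\sum_{i\ne j}P_{ij}=\tfrac N2\left(\tfrac N2+1\right)-\mathbf S^2 .
$$

We need the following bound, of a type familiar from Heisenberg ferromagnets [15]:

$$
N(1-\Pi)\le K\le dNL^2\,\mathcal P.\tag{S1}
$$

The first inequality follows from the spectrum of $\mathbf S^2$. For the second, join $i$ to $j$ coordinate by coordinate, along translation-covariant paths of length $k\le dL/2$. The swap of $i$ and $j$ is a product of bond swaps along the path, each used at most twice. Telescoping gives $\|P_{ij}\psi\|\le2\sum_{b\in\rm path}\|P_b\psi\|$, and so $P_{ij}\le4k\sum_{b\in\rm path}P_b$. Each bond lies on at most $NL/2$ paths, which proves (S1).

**Lemma 1.** *Let $A$ be Hermitian with spectral width $\Delta$, and let $\mathcal L^\dagger A\le-\omega\mathcal P$ with $\omega>0$. Then $1-w(t)\le2^{-\lfloor t/t_*\rfloor}$ with $t_*=2dL^2\Delta/\omega$.*

*Proof.* Monotonicity of $w$ and (S1) give

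$$
t\,[1-w(t)]\le dL^2\int_0^t\langle\mathcal P\rangle_{t'}\,dt'\le dL^2\Delta/\omega .
$$

The Heisenberg evolution $\Phi$ over any interval of length $t_*$ therefore obeys $\Phi(1-\Pi)\le\frac12$. Since also $0\le\Phi(1-\Pi)\le1-\Pi$, we get $\Phi(1-\Pi)\le\frac12(1-\Pi)$. Now iterate. ∎

**Proof of Theorem 2(a).** We have $D_bS^z=mP_b$. The operator $i[h_X,S^z]$ is supported in the range of $Q_X$ and has norm at most $r\|h_X\|$. Thus $\mathcal L^\dagger S^z\ge(\Gamma m-rJ)\mathcal P$. Apply Lemma 1 with $A=-S^z$. ∎

**Proof of Theorem 2(b).** We first show that a magnetization builds up, and then that it forces $K$ to decay.

*Exponential moments.* Let $F_{\mathbf v}=e^{\mathbf v\cdot\mathbf S}$ with $r|\mathbf v|\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,

$$
D_bF_{\mathbf v}=\left(\langle\chi|e^{\mathbf v\cdot(\mathbf s_1+\mathbf s_2)}|\chi\rangle-1\right)P_bF_{\mathbf v}\le(mv_z+|\mathbf v|^2)P_bF_{\mathbf v}.
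$$

The operator $F_{\mathbf v}^{-1/2}\,i[h_X,F_{\mathbf v}]\,F_{\mathbf v}^{-1/2}$ is supported in the range of $Q_X$. Its commutator expansion bounds its norm by $2\sinh(r|\mathbf v|/2)\|h_X\|\le2r|\mathbf v|\|h_X\|$. Hence

$$
\mathcal L^\dagger F_{\mathbf v}-i[H_0,F_{\mathbf v}]\le\left[\Gamma(mv_z+|\mathbf v|^2)+2rJ|\mathbf v|\right]\mathcal PF_{\mathbf v}.\tag{S2}
$$

Put $\lambda=m/(100r)$. The bracket is at most $-\Gamma m\lambda/2$ whenever $v_z\le-\lambda$ and $|\mathbf v|\le2\lambda$. Define

$$
F=e^{-\lambda S^z},\qquad B=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{\lambda(S^x\cos\varphi+S^y\sin\varphi-S^z)} .
$$

Both are functions of $\mathbf S^2$ and $S^z$, so they commute with $H_0$. By (S2), $\langle F^2\rangle$ and $\langle B\rangle$ do not increase. For an unpolarized initial state they stay below $e^{\lambda^2N/2}\le e^{\lambda N/200}$.

*Growth of the magnetization.* On states $|S,M\rangle$ with $S\ge N/4$, we claim that

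$$
F\le2e^{-\lambda N/100}(1+F^2+B).\tag{S3}
$$

For $|M|>N/8$ this follows from $F\le e^{-\lambda|M|}(1+F^2)$.

For $|M|\le N/8$, consider the observable $\xi=S^x-S^z+M$ in this state. It has mean zero, satisfies $|\xi|\le N$, and has variance $[S(S+1)-M^2]/2\ge3N^2/128$. Its positive part therefore has mean at least $\langle\xi^2\rangle/(2N)\ge N/100$. Jensen's inequality gives

$$
\langle e^{\lambda\xi}\rangle\ge\max\left(1,e^{\lambda N/100}-1\right)\ge\tfrac12e^{\lambda N/100}.
$$

The eigenvalue of $B$ is $e^{-\lambda M}\langle e^{\lambda\xi}\rangle$, so (S3) follows.

On $S<N/4$, Eq. (S1) gives $\mathcal P\ge N/(8dL^2)$. The operators $\mathcal P$, $F$ and $\mathbf S^2$ commute, so (S2) and (S3) yield

$$
\frac{d\langle F\rangle}{dt}\le-\frac{\lambda N}{16t_0}\left(\langle F\rangle-6e^{-\lambda N/200}\right).
$$

Thus $\langle F\rangle\le7e^{-\lambda N/200}$ for $t\ge t_0$. Jensen's inequality gives the second bound in (4). Markov's inequality gives $\langle E\rangle\le7e^{-\lambda N/400}$, where $E$ projects onto $S^z<N/400$.

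*Decay of $K$.* Let $\mathbf S'$ be the total spin outside the bond $b$. Then $O_b^\dagger\mathbf S^2O_b=P_b(2+2mS'^z+\mathbf S'^2)$, which proves (5).

The terms of $\mathbf S^2$ that touch $X$ have total norm at most $3rN/2$. Hence $\pm i[h_X,K]\le3rN\|h_X\|Q_X$, and

$$
\mathcal L^\dagger K\le(3rJN-2\Gamma mS^z)\mathcal P\le-\frac{\Gamma mN}{400}\mathcal P+2\Gamma mN\,\mathcal PE .
$$

With (S1) and $\mathcal P\le dN$, we obtain for $t\ge t_0$

$$
\frac{d\langle K\rangle}{dt}\le-\frac{\langle K\rangle}{400t_0}+14\,\Gamma m\,dN^2e^{-\lambda N/400}.
$$

Integrating from $t_0$, with $K\le N^2$ and $1-w\le\langle K\rangle/N$, proves (4). ∎

**Optimality.** Take $H=0$. For $b=(i,j)$ one has $D_bs_i^x=(s_j^x-s_i^x)/4$. Start from the unpolarized product state whose spins wind once in the $xy$ plane along the first lattice direction. The observable $A=\sum_j\cos(2\pi j_1/L)s_j^x$ then has $\langle A\rangle_t\ge\frac N4e^{-\pi^2\Gamma t/L^2}$. Since $\Pi A\Pi=0$ and $\|A\|\le N/2$, we have $|\langle A\rangle|\le N\sqrt{1-w}$. Therefore

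$$
1-w(t)\ge\tfrac1{16}e^{-2\pi^2\Gamma t/L^2}.
$$

### S3. Exponential lifetime of the thermal phase

We prove Theorem 3 by combining weak-coupling averaging [16] with an operator comparison to oriented percolation [17]. In this section $C$ denotes constants that depend only on $m$.

Use the time $s=\Gamma t$ and put $H_B=\sum_ih_i$. Absorbing $J'$ into the bond terms, the generator becomes

$$
\mathcal G=\frac i\Gamma[H_B,\cdot\,]+\sum_b\tilde D_b,\qquad \tilde D_bX=O_b^\dagger XO_b-z_bP_bX-\bar z_bXP_b,
$$

with $\operatorname{Re}z_b=\frac12$ and $|z_b|\le1$. Write $X[s]=e^{iH_Bs/\Gamma}Xe^{-iH_Bs/\Gamma}$, and let $\overline X$ be its infinite-time average. For $X$ supported on a fixed number of blocks and fixed $s_0>0$, the average of $X[s]$ over $[0,s_0]$ tends to $\overline X$ as $\Gamma\to0$, independently of $L$.

**One-sided bounds.** Let $Y\ge0$ act trivially on one spin of $b$. The one-spin marginals of $\chi$ have eigenvalues $(1\pm m)/2$, while those of the singlet are maximally mixed. Hence

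$$
(1-m)P_bYP_b\le O_b^\dagger YO_b\le(1+m)P_bYP_b.\tag{S4}
$$

Using the lower bound and completing the square gives

$$
\tilde D_bY\ge-\frac{Y}{1-m}.\tag{S5}
$$

**Local comparison.** A *window* is a set of three consecutive blocks. For positive operators on a window, write $X\to X'$ in time $s_1$ if there is a piecewise smooth Hermitian family $f(s)$, supported on the window, with

$$
f(0)\ge X,\qquad \partial_sf\ge\mathcal Gf,\qquad f(s_1)\le X'.
$$

Upward jumps of $f$ are allowed. Since $e^{s\mathcal G}$ preserves positivity, $f(s)\ge e^{s\mathcal G}X\ge0$.

The relation is preserved by convex combinations and by concatenation. It also multiplies over windows separated by a block, because no term of $\mathcal G$ touches two such windows and the Leibniz rule holds.

**Lemma 2.** *Let $I$ be an interval of blocks in a window, and put $p=\prod_{i\in I}p_i$. Let $j$ be a block of the window adjacent to $I$. If $\ell\ge4/(1-m)$, then for small $s_0$ and all sufficiently small $\Gamma$,*

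$$
p\to\delta+\beta\,pp_j+(1-\delta-\beta)\,p\quad\text{in time }s_0,\tag{S6}
$$

*where $\delta=C\ell\epsilon s_0$ and $\beta=(1-m)\mu s_0/256$. If $I$ is the whole window, the same holds with $\beta=0$.*

*Proof.* Put $\alpha=(1-m)/4$, $\kappa=\alpha/8$ and $\mathcal R=\sum_{i\in I}R_i$. Let $\Sigma=\sum_bpP_bp$, summed over the links that touch $I$.

*Step 1: the drift of $p$.* For a bond inside block $i\in I$ we have $\tilde D_bp=O_b^\dagger pO_b\le R_i$, because $O_b^\dagger$ maps symmetric block states to spin $\ell/2-1$.

For a link $b$ touching $I$, define $p'$ like $p$, but with the spins of $b$ removed from their blocks. Then $p'$ commutes with $P_b$, and $u=p'-p$ is a projector with $u\le\mathcal R$.

Tracing one spin out of $p_i$ gives $(\ell+1)/\ell$ times the symmetric projector on the others. We apply (S4), first removing one of the two spins from its block if both lie in $I$. This gives

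$$
O_b^\dagger pO_b\le(1+m)\frac{\ell+1}{2\ell}P_bp'\le(1-\alpha)P_bp'.
$$

By the Cauchy–Schwarz inequality,

$$
\tilde D_bp\le-\alpha P_bp'+z_bP_bp'u+\bar z_b\,up'P_b\le-\frac\alpha2P_bp'+\frac2\alpha u .
$$

Using $pP_bp\le2P_bp'+2u$ and summing over bonds, we find

$$
\mathcal Gp\le-2\kappa\Sigma+C_1\ell\,\mathcal R,\tag{S7}
$$

where $C_1$ depends only on $m$.

*Step 2: recovery is rare.* Define

$$
g(s)=C_1\ell\int_0^s\mathcal R[s']\,ds'+\ell\epsilon s\,(1-p).
$$

It satisfies $\partial_sg-\frac i\Gamma[H_B,g]=C_1\ell\mathcal R+\ell\epsilon(1-p)$.

Assumptions 1 and 2 give $\overline{R_i}\le\epsilon(1-p_i)$. For small $\Gamma$ we therefore have $0\le g\le C\ell\epsilon s_0(1-p)$ on $[0,s_0]$.

Now $\tilde D_bg\le O_b^\dagger gO_b+P_bgP_b+g$ and $P_b\le2pP_bp+2(1-p)$. At most $3\ell+1$ bonds touch $I$, so

$$
\sum_b\tilde D_bg\le C\ell^2\epsilon s_0\,(\Sigma+1-p).
$$

For small $s_0$, combining this with (S7) gives

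$$
(\partial_s-\mathcal G)(p+g)\ge\kappa\Sigma.\tag{S8}
$$

This already proves the case $\beta=0$.

*Step 3: spreading to the next block.* Let $U=I\cup\{j\}$, and let $\mathcal G_U$ and $\Sigma_U$ contain only the terms supported in $U$. Put

$$
Y(s)=\kappa\int_0^se^{-2s'/(1-m)}\,e^{s'\mathcal G_U}(\Sigma_U)\,ds'\ge0 .
$$

Applying (S5) to the two links that leave $U$ gives $(\partial_s-\mathcal G)Y\le\kappa\Sigma_U$. By (S8), the family $f=p+g-Y$ satisfies $\partial_sf\ge\mathcal Gf$, with $f(0)=p$.

*Step 4: the size of $Y$.* Let $Q$ project off the symmetric states of $U$. The generator $\mathcal G_U$ preserves the class of operators with $X=QXQ$, which contains $\Sigma_U$. Duhamel's formula gives $e^{s\mathcal G_U}\Sigma_U=\Sigma_U[s]+O(\ell s)$, uniformly in $\Gamma$. Therefore

$$
Y(s_0)\ge\kappa s_0\left(\overline{\Sigma_U}-\eta Q\right),
$$

where $\eta$ can be made arbitrarily small by choosing first $s_0$ and then $\Gamma$ small.

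Consider the link between $I$ and $j$. On the sector where $j$ is thermal, assumption 1 makes the average of $pP_bp$ diagonal in product eigenstates. Its entries are $\frac14(1-\langle\boldsymbol\sigma\rangle\cdot\langle\boldsymbol\sigma'\rangle)\ge\mu/4$. On the range of $pp_j$, the Hamiltonian acts on $U$ as a uniform field, which leaves every $P_b$ invariant. Thus

$$
\overline{\Sigma_U}\ge\frac\mu4\,p(1-p_j)+\sum_{\text{links }b\subset U}pp_jP_b\,pp_j .
$$

The kernel of $\overline{\Sigma_U}+1-p$ is therefore exactly the symmetric subspace of $U$. Hence $Q\le C'(\overline{\Sigma_U}+1-p)$, with $C'$ independent of $s_0$, $\Gamma$ and $L$. Taking $\eta C'\le\min(\frac12,\ell\epsilon)$ yields

$$
Y(s_0)\ge\beta\,p(1-p_j)-\kappa s_0\ell\epsilon\,(1-p).
$$

So $f(s_0)\le p+\delta(1-p)-\beta p(1-p_j)$, which is (S6). ∎

**Comparison with percolation.** Read (S6) as one step of a Markov chain. The interval is erased with probability $\delta$, and grows by one block with probability $\beta$.

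Start from one block and run $k=\lceil20/\beta\rceil$ steps. The probability of not ending with the full window $\Lambda$ is at most $21\delta/\beta+22e^{-19}$. The first term bounds erasure, and the second bounds the chance of fewer than two growth events. If $c_0$ is small, the sum is below $q=2^{-12}$. Hence, for every $i\in\Lambda$,

$$
p_i\to q+(1-q)\prod_{j\in\Lambda}p_j\quad\text{in time }s_1=ks_0\ge1.\tag{S9}
$$

Consider sites $(x,\tau)$ with $x\in\mathbb Z_{2\nu}$, $\tau\ge0$ and $x+\tau$ even. Attach to each the window $\{2x-1,2x,2x+1\}$. Windows in the same layer $\tau$ are separated by a block. Each shares a block with the windows of its two children $(x\pm1,\tau+1)$.

Declare the sites closed independently with probability $q$. All sites of layer $0$ are *reached*, and so are both children of every reached site that is not closed.

Start from $\Pi\le\prod_{x\text{ even}}p_{2x}$ and apply (S9) layer by layer, keeping one factor $p_i$ in each reached window. After $T$ layers this gives

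$$
e^{Ts_1\mathcal G}\,\Pi\le\mathbb E\prod_{x\text{ reached in layer }T}p_{i(x)} .
$$

At infinite temperature each factor contributes $(\ell+1)2^{-\ell}$, which is at most $q$ for large $\ell$. Therefore $w(Ts_1/\Gamma)$ is at most the probability that layer $T+1$ is not reached.

**Contour estimate.** We use the standard contour argument [17]. Tile the cylinder by diamonds centered at the sites. If layer $T+1$ is not reached, the upper boundary of the reached diamonds contains a simple closed curve winding once around the cylinder. Orient it with the reached diamonds on its right.

If the curve has $k\ge2\nu$ edges, at least $k/2$ of them point toward increasing $x$. Each of these separates a reached site from an unreached child, so that site is closed. A site accounts for at most two such edges. The curve thus requires at least $k/4$ specified sites to be closed, which has probability at most $8^{-k}$.

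There are at most $(T+1)4^k$ curves of length $k$, since each crosses the line $x=0$. The probabilities of all these events sum to at most $2(T+1)4^{-\nu}$.

Their complements are increasing events. Harris's inequality [18] states that increasing events are positively correlated under a product measure. Together with $1-y\ge e^{-2y}$ for $0\le y\le\frac12$, it gives

$$
1-w(Ts_1/\Gamma)\ge\exp\left[-4(T+1)4^{-\nu}\right].
$$

Taking $T=\lceil\Gamma t/s_1\rceil\le\Gamma t+1$ proves (7). By Theorem 1, $1-w(t)$ is a finite sum of decaying Liouvillian modes with polynomial coefficients, so the gap bound follows. ∎

### S4. Exponential separation between the two jump operators

**Construction.** Let $\hat n$ count the down spins of a block, and let $p$ be its symmetric projector. Define

$$
W=p\,\hat n+(1-p)\min\{\max\{\hat n,10\},\ell-10\}.
$$

For $10\le k\le\ell-10$, let $\mathcal H_k$ be the eigenspace $W=k$ inside the range of $1-p$. For large $\ell$,

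$$
\binom\ell{10}-1\le\dim\mathcal H_k\le2\binom\ell k .
$$

On each $\mathcal H_k$, let the block Hamiltonian be an independent matrix from the Gaussian unitary ensemble, with separate draws for even and odd blocks. Then $[h_i,W_i]=0$, and assumption 1 holds almost surely.

Each thermal eigenvector is uniformly distributed in its $\mathcal H_k$. Lévy's lemma [19] states that, for $\|X\|\le1$, the expectation $\langle a|X|a\rangle$ differs from the normalized trace of $X$ by more than $y$ with probability at most $2e^{-cy^2\dim\mathcal H_k}$. For $y=\ell^{-3}$ this is $e^{-\Omega(\ell^4)}$, so a union bound covers all eigenvectors.

The normalized traces over $\mathcal H_k$ are elementary.

- That of $R$ is $O(\ell^{-8})$, since $R$ has rank $(\ell-1)^2$.
- An end spin has no transverse polarization. It is down with probability $\bar n/\ell$, where the mean $\bar n$ of $\hat n$ lies in $[1,\ell-1]$ and is at most $10$ for $k=10$.
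- That of $\sum_bP_b\mathbf 1_{\hat n=k}$, summed over bonds inside the block, is $(\ell-1)\binom{\ell-2}{k-1}/\dim\mathcal H_k\ge4$.

For large $\ell$ we can therefore fix a realization with the following properties.

1. Assumption 2 holds with $\epsilon=2\ell^{-3}$ and $\mu=1/\ell$.
2. Every eigenvector $a\in\mathcal H_k$ has $\langle a|\sum_bP_b\mathbf 1_{\hat n=k}|a\rangle\ge3$.
3. For $a\in\mathcal H_{10}$, each end spin is down with probability at most $11/\ell$. Also $\sum_b\|pO_ba\|^2>0$ for $O_b=|{\uparrow\uparrow}\rangle\langle\mathsf s|$, which holds almost surely.

Since $\ell\epsilon/\mu=2/\ell$, Theorem 3 applies for any fixed $m<1$ once $\ell$ is large. The case $m=0$ is Theorem 4(a).

**Averaged drift.** Now take $O_b=|{\uparrow\uparrow}\rangle\langle\mathsf s|$. For the link $e$ between blocks $i$ and $j$, put

$$
G_e=\tilde D_e(W_i+W_j)+\tfrac12\sum_{b\subset i}D_bW_i+\tfrac12\sum_{b\subset j}D_bW_j ,
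$$

so that $\mathcal G\sum_iW_i=\sum_eG_e$. The operator $G_e$ annihilates the symmetric states of the two blocks together. We claim that $\overline{G_e}$ is negative definite on their complement.

By assumption 1, it suffices to examine product eigenstates containing a thermal factor, and the range of $p_ip_j$. For a product eigenstate $\psi$ with $W_i\psi=k\psi$,

$$
\langle\psi|\tilde D_bW_i|\psi\rangle=\langle O_b\psi|(W_i-k)|O_b\psi\rangle .
$$

*Bonds inside a block.* These lower $\hat n$ by one, and contribute nothing if the block is symmetric. For a thermal state with $k=10$, their sum is at most $-\sum_b\|pO_ba\|^2<0$. For $k>10$ we have $W-k\le-\mathbf 1_{\hat n=k-1}+10p$ on the states reached. Their sum is then at most $-3+10\ell\epsilon\le-2$.

*The link acting on a thermal block.* The jump never raises the block's $\hat n$, so the contribution is nonpositive if $k<\ell-10$. For $k=\ell-10$ we use $W-k\le10p_i$ and $O_e^\dagger p_iO_e\le p_i+R_i$. These bound the contribution by $10\epsilon$.

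*The link acting on a symmetric block.* After the jump, the block consists of an up spin and a Dicke state of $\ell-1$ spins with $n'$ down spins. This state has weight $n'/\ell$ outside the range of $p$, so

$$
\langle W-\hat n\rangle\le\frac{10n'}\ell\,\mathbf 1_{n'<10}\le\frac{100}\ell.\tag{S10}
$$

Let the block initially have $n$ down spins, and let the adjacent spin of its thermal neighbor be down with probability $\varrho$. The branch $n'=n-1$ has weight $n(1-\varrho)/(2\ell)$, and the branch $n'=n$ has weight at most $\varrho/2$. The branches do not interfere, because $[W,\hat n]=0$. The contribution is thus at most

$$
\frac n{2\ell}\left[-(1-\varrho)\left(1-\frac{100}\ell\right)+10\varrho\,\mathbf 1_{n<10}\right].
$$

For large $\ell$ this is at most $50/\ell$. It is nonpositive when the neighbor lies in $\mathcal H_{10}$, since then $\varrho\le11/\ell$.

Adding the three kinds of contribution gives $\langle\psi|G_e|\psi\rangle<0$ for every product eigenstate with a thermal factor.

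*Two symmetric blocks.* We have $\tilde D_e(\hat n_i+\hat n_j)=-P_e$. Together with (S10), this gives

$$
p_ip_jG_e\,p_ip_j\le-\left(1-\frac{200}\ell\right)p_ip_jP_e\,p_ip_j .
$$

The right-hand side is unchanged by averaging, which proves the claim. Only two inequivalent links occur, so

$$
\sum_e\overline{G_e}\le-c\,\mathcal P,
$$

with $c>0$ independent of $L$ and $\Gamma$.

**Removing the average.** Dividing the off-diagonal matrix elements of $G_e$ by the corresponding energy differences gives a Hermitian $Z_e$ with

$$
i[h_i+h_j,Z_e]=\overline{G_e}-G_e .
$$

It acts on the two blocks, annihilates their joint symmetric states, and is bounded independently of $L$ and $\Gamma$.

The Hermitian operator $\sum_b\tilde D_bZ_e$ acts on $2\ell+2$ consecutive spins and annihilates their symmetric states. It is therefore at most a constant times the sum of $P_b$ over that segment. For $A=\sum_iW_i+\Gamma\sum_eZ_e$ we obtain

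$$
\mathcal L^\dagger A=\Gamma\sum_e\overline{G_e}+\Gamma^2\sum_{e,b}\tilde D_bZ_e\le-\Gamma(c-C''\Gamma)\,\mathcal P,
$$

with $C''$ independent of $L$ and $\Gamma$. The spectral width of $A$ is $O(L)$. For $\Gamma<c/(2C'')$, Lemma 1 gives $t_*=O(L^3/\Gamma)$, which is Theorem 4(b). ∎
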